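# The Computational Cost of the Structural Theorem for Local Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Dall'Agnol, Gur and Lachish proved that every $q$-query robust local algorithm can be replaced by a sample-based algorithm with $n^{1-1/O(q^2\log^2 q)}$ samples. Their algorithm takes exponential time, and they asked whether the transformation can be made efficient. We answer this question. For every $q\ge3$, the transformation at sampling rate $p$ is computationally equivalent to 3SAT with $p^{-(2q-3)}$ clauses, up to an arbitrarily small change in the exponent.

- For every $k$ up to a constant fraction of $n$, a black-box transformation uses $O(n/k^{1/(2q-3)})$ samples and runs in polynomial time, given a solver for formulas with $k$ clauses. In particular, sublinear sample complexity is always achievable in polynomial time.
- Conversely, over a large constant alphabet, any transformation that uses $n/k^{1/(2q-3)+\varepsilon}$ samples solves 3SAT with $k$ clauses.
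- Polynomial time with $n^{1-\Omega(1)}$ samples is therefore always achievable if and only if $\mathsf{NP}\subseteq\mathsf{BPP}$.

Both directions are reductions and assume no hardness hypothesis.

## 1 Introduction

A local algorithm decides something about a long string after reading a few of its symbols. Property testers and local decoders are the standard examples. A sample-based algorithm [GGR98, GR16] has no say in what it reads: each coordinate is revealed to it independently with some probability $p$. The structural theorem of Dall'Agnol, Gur and Lachish [DGL23], which builds on [FLV15, GL21], shows that under a mild robustness condition $q$ queries can be replaced by $n^{1-1/O(q^2\log^2q)}$ samples.

The resulting algorithm tries every assignment to a set of polynomially many coordinates. It takes exponential time even when the original algorithm is very fast. Open question 4 of [DGL23] asks whether an efficient transformation exists. We determine how the running time must depend on the number of samples.

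### 1.1 Robust local algorithms

We use the definitions of [DGL23], with error $1/3$. A *$q$-query local algorithm* $M$ for a partial Boolean function $f$ receives an explicit input $z$ and makes at most $q$ adaptive queries to $x\in\Sigma^n$. Whenever $f(z,x)$ is defined, $M$ outputs it with probability at least $2/3$.

The algorithm is *$(\rho_0,\rho_1)$-robust* if, whenever $f(z,x)=b$, it outputs $b$ with probability at least $2/3$ on every string that differs from $x$ in at most $\rho_bn$ coordinates. For example, an $\varepsilon$-tester is $(\varepsilon,0)$-robust when regarded as a $2\varepsilon$-tester.

### 1.2 Main result

The first theorem gives a transformation for every amount of computation.

**Theorem 1.** *Let $M$ be a $(\rho,0)$-robust or $(0,\rho)$-robust $q$-query local algorithm for $f$, where $q\ge3$, and let $1\le k\le\rho n$. Then $f$ has a sample-based algorithm with sample complexity*
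$$|\Sigma|^{O(q)}\cdot\frac{n}{k^{1/(2q-3)}}.$$
*The algorithm is uniform and runs in time $\mathrm{poly}(n,|\Sigma|^q)$, given black-box access to $M$ and an oracle for 3SAT on formulas with at most $k$ clauses.*

Exhaustive search replaces the oracle at a cost of $2^{O(k)}$. For constant $q,|\Sigma|,\rho$, the choice $k=\log n$ gives polynomial time with $O(n/(\log n)^{1/(2q-3)})$ samples. The choice $k=\rho n$ gives $O(n^{1-1/(2q-3)})$ samples.

The second theorem shows that the oracle is necessary, and that the exponent $2q-3$ is exact throughout the range.

**Theorem 2.** *For every $q\ge3$ and $\varepsilon>0$ there are a finite alphabet $\Sigma$ and a polynomial-time, non-adaptive, $(1,0)$-robust $q$-query algorithm for a partial function $f$, with the following property.*

*Given a 3-CNF formula $\varphi$ with $k$ clauses and an integer $n\ge k^{1+\varepsilon}$, one can draw a string $x\in\Sigma^n$ in time $\mathrm{poly}(n)$. Every sample-based algorithm for $f$ with sample complexity at most*
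$$\frac{n}{k^{1/(2q-3)+\varepsilon}},$$
*when run on $(\varphi,x)$, decides whether $\varphi$ is satisfiable with probability at least $2/3-o(1)$ as $k\to\infty$.*

**Earlier work.** The improvements of [DGL23] that we know of concern the number of samples. Goldberg, Gur and Saraogi [GGS25] obtained rate $n^{-\Omega(1/q)}$ for non-adaptive relaxed decoders, and Carenini [Car26] obtained a near-optimal rate for non-adaptive testers. The closest result is [GGS26], which reaches rate about $n^{-1/((2+\varepsilon)q)}$ for adaptive relaxed decoders by enumerating kernels and their assignments. We know of no earlier polynomial-time transformation for general robust algorithms, and of no computational lower bound.

Trade-offs between time and samples are known in learning [DGR99, BKST25]. Trade-offs between time and queries in testing are studied in [FPR26].

### 1.3 Applications

#### 1.3.1 The trade-off between time and samples

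Let $\sigma\in[0,1]$ be the infimum of those $s>0$ for which 3SAT with $k$ clauses has a bounded-error algorithm running in time $2^{O(k^s)}$. The randomised Exponential Time Hypothesis would give $\sigma=1$, but a recent preprint [Ope26] announces a refutation of that hypothesis. The following holds whatever the value of $\sigma$.

**Corollary 3.** *Fix $q\ge3$ and a small $\varepsilon>0$. Consider sample-based simulations of polynomial-time $q$-query robust local algorithms, with constant robustness and constant alphabet size.*

1. *For $0<a<1/(2q-3)$, sample complexity $n^{1-a}$ is always achievable in time $\exp(n^{(2q-3)\sigma a+\varepsilon})$. If $\sigma>0$, it is not always achievable in time $\exp(n^{(2q-3)\sigma a-\varepsilon})$.*
2. *If $\sigma>0$, polynomial time is always achievable with $n/(\log n)^{1/((2q-3)\sigma)-\varepsilon}$ samples, and not always with $n/(\log n)^{1/((2q-3)\sigma)+\varepsilon}$ samples.*
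3. *Polynomial time is always achievable with $n^{1-\Omega(1)}$ samples if and only if $\mathsf{NP}\subseteq\mathsf{BPP}$.*

#### 1.3.2 Property testing

Up to a constant factor in the exponent, the obstruction already appears for one fixed property of binary strings, with no explicit input.

**Theorem 4.** *There are absolute constants $C,\varepsilon_0>0$ for which the following holds. Let $q\ge C$, and let $k=k(n)\le n^{1/C}$ be polynomial-time computable and tend to infinity. Some property $\Pi$ of binary strings satisfies all of the following.*

1. *It has a polynomial-time $q$-query $\varepsilon_0$-tester.*
2. *It has a sample-based $2\varepsilon_0$-tester with $O(k)$ samples.*
3. *Any sample-based $2\varepsilon_0$-tester for $\Pi$ with at most $n/k^{C/q}$ samples decides satisfiability of $k$-bit formulas with probability $2/3-o(1)$. The reduction runs it once, on a string drawn in time $\mathrm{poly}(n)$.*

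If $\sigma>0$, take $k\approx(\log n)^{2/\sigma}$. Then polylogarithmically many samples suffice to test $\Pi$, but polynomial time requires $n/(\log n)^{O(1/(\sigma q))}$ samples.

The hardness is specific to one-sided robustness. When both outputs are robust, as for local decoders and tolerant testers, no oracle is needed (Section 7.3).

### 1.4 Discussion and open questions

The alphabet in Theorem 2 depends on $q$ and $\varepsilon$. Over the binary alphabet we determine the exponent only up to a constant factor.

**Open question 1.** What replaces $2q-3$ when $\Sigma=\{0,1\}$?

The algorithm in Theorem 2 also receives the formula as its explicit input.

**Open question 2.** Is the exponent $2q-3$ attained by a uniform tester with no explicit input?

### Organisation

Section 2 outlines the proofs. Section 3 contains preliminaries, and Section 4 proves four technical lemmas. Sections 5 and 6 prove Theorems 1 and 2, and Section 7 derives the applications. The case $q=4$ of Theorem 2 needs a small modification, given in Appendix A.

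## 2 Technical overview

### 2.1 From kernels to formulas

As in [FLV15, GL21, DGL23], we guess the values on a *kernel* of frequently queried coordinates and read the other values from the sample. We use a chain of kernels whose sizes grow by factors of about $1/p$. An accepting local view is *good* for a kernel if its remaining coordinates are queried rarely enough for its weight to be estimated. The counting of levels comes from [GGS25], and our condition is a form of the ranked spreadness of [Car26]. Our estimator is a variant of the capped Horvitz–Thompson estimator of [GGS26].

Three further ideas give Theorem 1.

- We measure a view against the smallest kernel that contains its guessed coordinates. On average over a suitable set of kernels, at least half of the accepting weight is then good.
- The cap does not depend on the guess. The estimate is therefore a weighted sum of local constraints on the guess, and it can be sparsified to a formula of size linear in the kernel.
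- Half of $2/3$ is exactly $1/3$, so the average leaves no gap. We break the tie with a short list of guesses, which we check on a second sample.

### 2.2 Hiding a proof from the sample

For Theorem 2 we build a probabilistically checkable proof whose sample can be imitated without a witness. Zero-knowledge PCPs [KPT97, GOS24, PF26] do not directly suffice. Their simulators produce a view, whereas we need an actual string on which the sample-based algorithm must be correct.

We multiply the witness by a bit $\tau$, a trapdoor in the spirit of [FLS99]. For $\tau=0$ a proof can be written without a witness. The proof secret-shares $\tau$ down a tree that branches slightly less than $1/p$ ways, using bivariate polynomials as in [BGW88]. The sample misses the top of the tree and learns nothing about $\tau$.

The verifier compares rows and columns, as in [AS98], along a path of $2q-3$ symbols. It reads only $q$ of them, chosen so that each comparison is made with probability above $1/2$.

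## 3 Preliminaries

A sample-based algorithm with *rate* $p$ sees each pair $(i,x_i)$ independently with probability $p$. Its sample complexity is $pn$. A sample of rate $2p-p^2$ can be split at random into two independent samples of rate $p$. For $\kappa\in\Sigma^K$, the string $x_\kappa$ equals $\kappa$ on $K$ and $x$ elsewhere. Throughout,
$$D=2q-3,\qquad B=|\Sigma|^q,\qquad |\Sigma|\ge2.$$

A *label cover instance* is a bipartite graph $(U,W,E)$ with a label set $\Lambda$ and maps $\pi_e:\Lambda\to\Lambda$. A labelling $(a_u)$ satisfies the edge $e=(u,w)$ if $\pi_e(a_u)=a_w$.

**Theorem 3.1** ([MR10]; see [BMV24] and [KM26, Theorem 3.1] for a quasi-linear, bounded-degree form). *For every constant $\delta>0$, a polynomial-time reduction maps 3-CNF formulas with $k$ clauses to label cover instances of size $k^{1+o(1)}$, with $|\Lambda|$ and all degrees bounded by a constant. If the formula is satisfiable, some labelling satisfies every edge. Otherwise, no labelling satisfies more than a $\delta$ fraction of the edges.*

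**Theorem 3.2** ([BGHSV06]). *For every language in $\mathsf{NP}$ and every constant $\varepsilon>0$, there is a polynomial-time verifier that makes $O(1)$ queries to an input and to a binary proof of polynomial length. Each input in the language has a proof that is always accepted. Inputs that are $\varepsilon$-far from the language are rejected with probability at least $2/3$ under every proof.*

## 4 Technical lemmas

### 4.1 Sparsification

A *term* $\ell$ is a set $S_\ell$ of $q$ coordinates together with an assignment to them. A string *satisfies* $\ell$ if it agrees with this assignment. A partial assignment $\kappa\in\Sigma^K$ *meets* $\ell$ if it agrees with it on $S_\ell\cap K$.

**Lemma 4.1.** *Let $\ell$ be a random term, or a null outcome that nothing meets. Let $g(\kappa)=c\cdot\Pr[\kappa\text{ meets }\ell]$ for $\kappa\in\Sigma^K$, where $0\le c\le2B$. Take*
$$m=O\big(B^2\varepsilon^{-2}(|K|\log|\Sigma|+\log(1/\gamma))\big)$$
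*independent draws, and let $\hat g$ be the empirical version of $g$. With probability at least $1-\gamma$, we have $|\hat g(\kappa)-g(\kappa)|\le\varepsilon$ for all $\kappa$. The comparison of $\hat g(\kappa)$ with a given number is expressed by a 3-CNF formula with $B^{O(1)}m$ clauses.*

*Proof.* The first claim is Hoeffding's inequality with a union bound over $\kappa$. Whether $\kappa$ meets a given term is decided by a circuit of size $B^{O(1)}$, and threshold functions have linear-size circuits. Converting a circuit to 3-CNF, with one auxiliary variable per gate, increases its size by a constant factor. ∎

### 4.2 Kernels and good terms

Fix an integer $R\ge2$ and a multi-collection $\mathcal T$ of terms, with positive weights $\omega_\ell$ of total at most $B$. Write $\omega(\mathcal A)$ for the weight of $\mathcal A\subseteq\mathcal T$. Let $\deg(i)$ be the weight of the terms with $i\in S_\ell$, and define the *kernels*
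$$K_j=\{i:\deg(i)\ge R^{-j}\},\qquad j\ge0.$$
They are nested, and $|K_j|\le qBR^j$. The *level* of $i$ is the least $j$ with $i\in K_j$.

A set is *$a$-ranked* if its elements can be ordered $u_1,u_2,\dots$ so that $\deg(u_i)<R^{-a-i}$. Equivalently, $u_i$ has level at least $a+i+1$.

The *base* of $\ell$ at $j$ is the largest level in $S_\ell\cap K_j$, or $0$ if this set is empty. The term is *good at $j$* if $S_\ell\setminus K_j$ is $a$-ranked, where $a$ is its base at $j$. Otherwise it is *bad at $j$*. Put
$$J=\{1,\dots,2q-3\}\setminus\{q-1\}.$$

**Lemma 4.2.** *For $q\ge3$, every term is good at half or more of the elements of $J$.*

*Proof.* Let $\lambda_1\le\dots\le\lambda_q$ be the levels of the coordinates of the term. Put $\lambda_0=0$, $\lambda_{q+1}=\infty$ and $\nu_h=\lambda_h-h$. Call $h\in\{0,\dots,q\}$ a *record* if $\nu_{h'}>\nu_h$ for all $h<h'\le q$.

If $h$ is a record, then $\lambda_{h+i}\ge\lambda_h+i+1$ for $1\le i\le q-h$. So the term is good at every $j\in[\lambda_h,\lambda_{h+1})$.

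Let $h_0<\dots<h_r=q$ be the records. The bad values of $j$ lie in the integer intervals
$$I_0=[0,\lambda_{h_0}),\qquad I_s=[\lambda_{h_{s-1}+1},\lambda_{h_s})\quad(1\le s\le r).$$
The first record in a range $\{h,\dots,q\}$ is the last minimiser of $\nu$ on that range. Hence $\nu_{h_0}\le\nu_0=0$ and $\nu_{h_s}\le\nu_{h_{s-1}+1}$. It follows that
$$I_0\subseteq\{0,\dots,h_0-1\},\qquad |I_s|\le h_s-h_{s-1}-1.$$
In particular, $I_1,\dots,I_r$ have at most $q-h_0-r$ elements in total.

Since $|J|=2q-4$, it suffices to show that at most $q-2$ elements of $J$ are bad.

- If $r=0$, they lie in $\{1,\dots,q-2\}$.
- If $r\ge1$ and $h_0\ge1$, there are at most $(h_0-1)+(q-h_0-r)\le q-2$.
- If $h_0=0$ and $r\ge2$, there are at most $q-r\le q-2$.
- If $h_0=0$ and $r=1$, they lie in one interval of at most $q-1$ integers, and $J$ does not contain $q-1$ consecutive integers. ∎

### 4.3 Sampling ranked petals

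Let $\mathcal F\subseteq\mathcal T$, and suppose each $\ell\in\mathcal F$ has an $a$-ranked *petal* $P_\ell\subseteq S_\ell$. Write $\ell\sim\ell'$ if the two petals intersect. Let $Q$ be a random set of rate $p=A/R\le1$, where $A\ge2$. For $\delta\in(0,1)$ and a positive integer $H$, put $h=HR^a$ and
$$X_\ell=\omega_\ell\,p^{-|P_\ell|}\,\mathbf 1[P_\ell\subseteq Q],\qquad Y_\ell=X_\ell\cdot\mathbf 1\Big[\sum_{\ell'\in\mathcal F:\ \ell'\sim\ell}X_{\ell'}\le\frac{\delta}{2h}\Big].$$
Write $X(\mathcal A)$ and $Y(\mathcal A)$ for the sums over $\mathcal A$. The upper tail below follows the deletion method of Janson and Ruciński [JR04].

**Lemma 4.3.** *For every fixed $\mathcal A\subseteq\mathcal F$,*
$$\Pr[Y(\mathcal A)>\omega(\mathcal A)+\delta]\le\exp\Big(-\frac{\delta HR^a}{4B}\Big),\qquad \Pr[Y(\mathcal A)<\omega(\mathcal A)-\delta]\le\frac{16BH}{A\delta^2}.$$

*Proof.* Write $\omega=\omega(\mathcal A)$. Let $Z$ be the sum of $X_{\ell_1}\cdots X_{\ell_h}$ over all ordered $h$-tuples from $\mathcal A$ with pairwise disjoint petals. A term with an empty petal may be repeated. By independence, $\mathbb E Z\le\omega^h$.

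Suppose $Y(\mathcal A)>\omega+\delta$, and build a tuple from terms with $Y_\ell>0$. Each chosen term excludes $X$-weight at most $\delta/(2h)$ from the later choices. Thus $Z\ge(\omega+\delta/2)^h$. By Markov's inequality, this has probability at most $(1+\delta/(2B))^{-h}$, which gives the first bound.

For the second, order $P_\ell$ as $u_1,u_2,\dots$, and group the terms $\ell'\sim\ell$ by the last $u_i$ in their petal. This gives
$$\sum_{\ell'\sim\ell}\mathbb E[X_\ell X_{\ell'}]=\omega_\ell\sum_{\ell'\sim\ell}\omega_{\ell'}p^{-|P_\ell\cap P_{\ell'}|}\le\omega_\ell\sum_i\deg(u_i)p^{-i}\le\omega_\ell\zeta,\qquad \zeta=\frac{2}{AR^a}.$$
Therefore $\mathrm{Var}\,X(\mathcal A)\le B\zeta$ and $\mathbb E[X(\mathcal A)-Y(\mathcal A)]\le2hB\zeta/\delta$. Also $\mathbb EX(\mathcal A)=\omega$. Apply Chebyshev's and Markov's inequalities, each with deviation $\delta/2$. The failure probability is at most $8hB\zeta/\delta^2=16BH/(A\delta^2)$. ∎

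### 4.4 Rows and columns

Let $\mathbb F$ be a finite field and $\mathbb F^*=\mathbb F\setminus\{0\}$. Polynomials may take values in a vector space $V$ over $\mathbb F$. Fix $d\ge1$ and $\eta\in(0,1)$, and put $\theta=\eta^{(d+1)^2}/4$.

For a table $s:\mathbb F^*\to V$, let $\mathcal L(s)$ be the list of polynomials of degree at most $d$ that agree with $s$ on at least a $\theta$ fraction of $\mathbb F^*$. We say that $P$ *explains $s$ at $\alpha$* if $P\in\mathcal L(s)$ and $P(\alpha)=s(\alpha)$.

**Lemma 4.4.** *If $|\mathbb F|$ is large enough in terms of $d$ and $\eta$, the following hold for every $V$.*

1. *We have $|\mathcal L(s)|\le2/\theta$. For all but an $\eta$ fraction of the points $\alpha$, distinct members of $\mathcal L(s)$ differ at $\alpha$.*
2. *Let $(r_\alpha)$ and $(c_\beta)$ be families of polynomials of degree at most $d$, indexed by $\mathbb F^*$. For all but an $\eta$ fraction of the pairs $(\alpha,\beta)$, the equality $r_\alpha(\beta)=c_\beta(\alpha)$ implies that there are $P,P'$ with $P(0)=P'(0)$ such that $P$ explains $\alpha'\mapsto r_{\alpha'}(0)$ at $\alpha$ and $P'$ explains $\beta'\mapsto c_{\beta'}(0)$ at $\beta$.*

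*Proof.* Distinct members of a list agree at no more than $d$ points. If there were $t=\lceil2/\theta\rceil$ members, their agreement sets would cover at least $2|\mathbb F^*|-t^2d$ points. This is impossible for large $\mathbb F$. The bound $(2/\theta)^2d\le\eta|\mathbb F^*|$ completes part 1.

For part 2, suppose that the pairs violating the implication form a bipartite graph of density above $\eta$. Choose $\mathbf a,\mathbf b\in(\mathbb F^*)^{d+1}$ uniformly. By two applications of Jensen's inequality, they span a complete bipartite subgraph with probability at least $\eta^{(d+1)^2}=4\theta$.

The probability that this happens while the common neighbourhood of $\mathbf a$ has density below $\theta$ is at most $\theta$. The same holds for $\mathbf b$. For large $\mathbb F$, a repeated entry within either tuple has probability at most $\theta$. So some complete pair $\mathbf a,\mathbf b$ has no repeated entries and has both common neighbourhoods of density at least $\theta$.

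Interpolate a polynomial $G(X,Y)$ of individual degree at most $d$ with $G(\alpha,\cdot)=r_\alpha$ for $\alpha\in\mathbf a$. Every common neighbour $\beta$ of $\mathbf a$ has $c_\beta=G(\cdot,\beta)$, because the two agree at $d+1$ points. This includes the entries of $\mathbf b$. Hence every common neighbour $\alpha$ of $\mathbf b$ has $r_\alpha=G(\alpha,\cdot)$. Now $P=G(X,0)$ and $P'=G(0,Y)$ satisfy the conclusion at every pair in $\mathbf a\times\mathbf b$, a contradiction. ∎

## 5 Proof of Theorem 1

Fix the explicit input. By exchanging outputs if necessary, assume that the $0$-inputs are robust.

### 5.1 Construction

**Parameters.** Put
$$\varepsilon=\frac1{10^4qB},\qquad\gamma=\frac1{10^4q^2B},\qquad\delta=\frac{\varepsilon}{4q},$$
$$H=\Big\lceil\frac{4B}{\delta}\big(qB\ln|\Sigma|+\ln(1/\gamma)\big)\Big\rceil,\qquad A=\Big\lceil\frac{16BH}{\gamma\delta^2}\Big\rceil .$$
Both $H$ and $A$ are $B^{O(1)}$. The two bounds of Lemma 4.3 are now at most $\gamma|\Sigma|^{-|K_a|}$ and $\gamma$, respectively.

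Let $R=\lfloor(k/B^c)^{1/D}\rfloor$ for a sufficiently large absolute constant $c$, and let $p=A/R$. If $R\le2A$, the claimed sample complexity allows us to read the whole input and run $M$. So assume $R>2A$. Every application of Lemma 4.1 below has failure probability $\gamma$.

**Preprocessing.** We may assume that $M$ always makes exactly $q$ distinct queries. Run it with uniformly random answers. Record its queries and their answers as a term if it accepts, and record the null outcome otherwise.

For fixed coins, exactly one of the $B$ answer sequences is consistent with a given string $y$. Hence $\Pr[M^y=1]$ is $B$ times the probability that $y$ satisfies the recorded term. Lemma 4.1, with $K=[n]$, gives a collection $\mathcal T$ of $B^{O(1)}n$ terms with total weight at most $B$. Write $\mu(y)$ for the weight of the terms that $y$ satisfies. Except with probability $\gamma$,
$$|\mu(y)-\Pr[M^y=1]|\le\varepsilon\quad\text{for all }y\in\Sigma^n.\tag{1}$$

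Compute the kernels. For $j\in J$ and $0\le a\le j$, let $\mathcal T_{j,a}$ consist of the terms that are good at $j$ with base $a$. Give them the petals $S_\ell\setminus K_j=S_\ell\setminus K_a$. Let $\mu_j(y)$ be the weight of the terms that are good at $j$ and satisfied by $y$.

**Execution.** Obtain two independent samples $Q,Q'$ of rate $p$.

1. *Estimation.* Using $Q$, compute the numbers $Y_\ell$ of Section 4.3 within each $\mathcal T_{j,a}$. For $\kappa\in\Sigma^{K_j}$ define
$$g_j(\kappa)=\sum_{a\le j}Y\big(\{\ell\in\mathcal T_{j,a}:x_\kappa\text{ satisfies }\ell\}\big).$$
A term has $Y_\ell>0$ only if its petal was sampled. So $g_j$ is a combination of the indicators "$\kappa$ meets $\ell$", with known non-negative coefficients. If the coefficients sum to more than $2B$, output $0$. Otherwise, use Lemma 4.1 to replace $g_j$ by an approximation $\hat\mu_j$ with error $\varepsilon/2$.

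2. *Threshold check.* If $\hat\mu_j(\kappa)>1/3+2\varepsilon$ for some $j\in J$ and some $\kappa$, output $1$.

3. *Covering.* Start with an empty list of assignments to $K_q$, noting that $q\in J$. Repeat the following at most $8B$ times. Let $\Gamma(\kappa)$ be the weight of the terms met by $\kappa$ and by no listed assignment. Use Lemma 4.1 to obtain an approximation $\hat\Gamma$ with error $\varepsilon$. Search for $\kappa$ with
$$\hat\mu_q(\kappa)\ge1/3-8q\varepsilon\quad\text{and}\quad\hat\Gamma(\kappa)\ge1/7.$$
If one exists, add it to the list. Otherwise, leave the loop.

4. *Validation.* Give every term of $\mathcal T$ the petal $S_\ell\setminus K_q$. This set is $0$-ranked, since its elements have degree below $R^{-q}$. Using $Q'$ and Section 4.3 with $a=0$, estimate $\mu(x_\kappa)$ for each listed $\kappa$. Output $1$ if some estimate exceeds $1/3+1/(100B)$, and output $0$ otherwise.

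### 5.2 Analysis

**Claim 5.1.** *With probability at least $99/100$, (1) holds, Step 1 does not halt, all estimates in Steps 3 and 4 have error at most $\varepsilon$, and for all $j\in J$ and $\kappa\in\Sigma^{K_j}$,*
$$\hat\mu_j(\kappa)\le\mu_j(x_\kappa)+\varepsilon,\qquad\hat\mu_j(x|_{K_j})\ge\mu_j(x)-\varepsilon.\tag{2}$$

*Proof.* The set of terms in $\mathcal T_{j,a}$ satisfied by $x_\kappa$ depends only on $\kappa|_{K_a}$. By Lemma 4.3 and a union bound, none of these sets is overestimated by more than $\delta$, except with probability $\gamma$. We also apply the upper bound to all of $\mathcal T_{j,a}$, and the lower bound to the set satisfied by $x$.

For each $j$ there are fewer than $2q$ bases, so the errors add up to at most $\varepsilon/2$. Together with the sparsification error, this gives (2). It also shows that the coefficients in Step 1 sum to at most $B+\varepsilon/2$.

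The list is independent of $Q'$, so Lemma 4.3 applies to each estimate in Step 4. In total we have used fewer than $100q^2B$ events, each failing with probability at most $\gamma$. ∎

From now on, assume the conclusions of Claim 5.1.

### 5.3 Correctness on robust inputs

Let $f(x)=0$. Every kernel used has size at most $qBR^D\le k\le\rho n$. Robustness and (1) give $\mu(x_\kappa)\le1/3+\varepsilon$ for every assignment considered. By (2), Step 2 does not accept. Every estimate in Step 4 is at most $1/3+2\varepsilon$, so the output is $0$.

### 5.4 Correctness on non-robust inputs

Let $f(x)=1$, so that $\mu(x)\ge2/3-\varepsilon$. Suppose that Step 2 does not accept. By (2),
$$\mu_j(x)\le1/3+3\varepsilon\quad\text{for all }j\in J.$$
By Lemma 4.2, the average of these $2q-4$ numbers is at least $1/3-\varepsilon/2$. Hence $\mu_q(x)\ge1/3-7q\varepsilon$. So the true assignment $\kappa^*=x|_{K_q}$ satisfies the first condition of Step 3.

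Each listed assignment newly meets weight at least $1/7-\varepsilon>1/8$. The loop therefore ends with a failed search, and at that point $\Gamma(\kappa^*)<1/7+\varepsilon$.

Let $\mathcal B$ consist of the terms that are bad at $q$ and satisfied by $x$. Its weight is $\mu(x)-\mu_q(x)\ge1/3-4\varepsilon$, and $\kappa^*$ meets all of it. So the listed assignments together meet terms of $\mathcal B$ with weight at least
$$1/3-1/7-5\varepsilon\ge1/6.$$
One listed $\kappa$ meets weight at least $1/(48B)$ in $\mathcal B$. These terms are satisfied by $x$ and met by $\kappa$, so they are satisfied by $x_\kappa$.

Since $\kappa$ was listed, (2) also gives $\mu_q(x_\kappa)\ge1/3-9q\varepsilon$. That quantity counts only good terms. Adding the two contributions,
$$\mu(x_\kappa)\ge\frac13-9q\varepsilon+\frac1{48B}\ge\frac13+\frac1{60B}.$$
Thus Step 4 outputs $1$.

### 5.5 Concluding the proof

The rate is at most $2A/R=B^{O(1)}k^{-1/D}$. By Lemma 4.1, each search in Steps 2 and 3 is expressed by a formula with $B^{O(1)}R^D$ clauses. This is at most $k$ when $c$ is large enough. The oracle finds a solution by fixing variables one at a time. Everything else takes time $\mathrm{poly}(n,B)$. ∎

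## 6 Proof of Theorem 2

Assume $\varepsilon\le1$, and for now $q\ne4$. Put $L=D-2=2q-5$.

### 6.1 Construction

**Parameters.** Let $m=\lceil D/\varepsilon\rceil$, $d=2m$ and $\eta=1/(100q^2)$. Choose $\theta$ and $\mathbb F$ as in Lemma 4.4, with $\theta|\mathbb F^*|>2d$. Apply Theorem 3.1 to $\varphi$ with soundness $\theta^2/(16q)$, and let
$$R=\big\lceil\max(k,|U|+|W|)^{1/D}\big\rceil=k^{1/D+o(1)}.$$

Take the complete $R$-ary tree of depth $L$, and write $v^-$ for the parent of $v$. Attach each $u\in U$ to a leaf $v(u)$, with at most $R^2$ vertices attached to any leaf.

Let $\mathbf e_a$ be the standard basis of $\mathbb F^\Lambda$. Extend $\pi_e$ linearly by $\mathbf e_a\mapsto\mathbf e_{\pi_e(a)}$. For $y\in\mathbb F^\Lambda$, put
$$\operatorname{sum}(y)=\sum_ay_a,\qquad\Phi(y)=\big(y,(y_ay_b)_{a\ne b}\big).$$

**Honest and blank proofs.** For an *honest* proof, take a labelling that satisfies every edge, and put $\tau=1$ and $\xi_u=\mathbf e_{a_u}$. For a *blank* proof, put $\tau=0$ and $\xi_u=0$. In either case, choose the following polynomials uniformly subject to the stated conditions. Univariate polynomials in this list have degree at most $m$, and bivariate ones have individual degree at most $d$.

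- For each non-root tree vertex $v$, a scalar polynomial $G_v$ with $G_v(X,0)=G_{v^-}(0,X)$. At depth $1$ the condition is instead $G_v(X,0)=\tau$.
- For each $u\in U$, a vector polynomial $g_u$ with $g_u(0)=\xi_u$, and a scalar polynomial $H_u$ with $H_u(0,Y)=\operatorname{sum}(g_u(Y))$.
- For each edge $e=(u,w)$, a vector polynomial $h_e$ with $h_e(0)=\xi_u$, such that $\pi_eh_e$ is the same for all edges at $w$.
- For each edge $e=(u,w)$, a vector polynomial $G_e$ with $G_e(X,0)=\Phi(g_u(X))$ and $G_e(0,Y)=(h_e(Y),0)$.

The last two conditions are compatible because $\Phi(\xi_u)=(\xi_u,0)$. Note that $G_v(0,0)=H_u(0,0)=\tau$. At each stage we choose from an affine space whose dimension does not depend on the earlier choices. So a blank proof can be drawn in polynomial time.

The proof has one position for each non-root tree vertex or label cover vertex and each *address* in $\mathbb F^*$. The table gives the contents of the positions and the conditions for contents to be *well formed*.

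| Position | Contents | Well formed when |
|---|---|---|
| $(v,\alpha)$ | $r=G_v(\alpha,\cdot)$; at depth $\ge2$ also $c=G_{v^-}(\cdot,\alpha)$ | $r(0)=c(0)$; at depth $1$, $r(0)=1$ |
| $(u,\beta)$ | $y=g_u(\beta)$, $c=H_u(\cdot,\beta)$, and $r_e=G_e(\beta,\cdot)$ for each edge $e$ at $u$ | $c(0)=\operatorname{sum}(y)$ and $r_e(0)=\Phi(y)$ |
| $(w,\gamma)$ | $c_e=G_e(\cdot,\gamma)$ and $\Delta_e=G_{v(u)}-H_u$ for each edge $e=(u,w)$ | $\Delta_e(0,0)=0$; $c_e(0)$ has the form $(h,0)$, with $\pi_eh$ independent of $e$ |

Well-formed contents must also have individual degree at most $d$. Each position then has a bounded number of possible contents. Choose $\Sigma$ large enough to map onto each of these sets, and fix an encoding of each content. Every string over $\Sigma$ is thus interpreted as well formed everywhere.

Honest proofs are well formed. Blank proofs are well formed except at depth $1$, where we write arbitrary symbols instead. The length is $O(R^D)=k^{1+o(1)}$, and we pad to length $n$ with a fixed symbol.

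**The verifier.** Choose a uniform edge $e=(u,w)$. Let $v_1,\dots,v_L=v(u)$ be the tree path leading to $u$. Choose independent uniform addresses $\alpha_1,\dots,\alpha_L,\beta,\gamma$. Write $r^j,c^j$ for the contents of $(v_j,\alpha_j)$, which we call *tree symbol $j$*. The positions $(u,\beta)$ and $(w,\gamma)$ are the two *final symbols*.

For $j<L$, check $C_j$ is
$$r^j(\alpha_{j+1})=c^{j+1}(\alpha_j).$$
Check $C_L$ involves tree symbol $L$ and both final symbols. It consists of the *masked equation* and the *edge equation*,
$$r^L(\beta)=c(\alpha_L)+\Delta_e(\alpha_L,\beta),\qquad r_e(\gamma)=c_e(\beta).$$
Honest proofs pass every check.

If $q=3$, the verifier reads all three symbols. If $q\ge5$, it runs a uniformly random one of the following $2q-5$ tests, each of which reads $q$ symbols.

- Read tree symbols $1,\dots,q$, and perform $C_1,\dots,C_{q-1}$. This test is listed $q-3$ times.
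- Read tree symbols $q-2,\dots,L$ and both final symbols, and perform $C_{q-2},\dots,C_L$.
- For each $1\le j\le q-3$: read tree symbols $j,j+1$ and $q,\dots,L$ and both final symbols, and perform $C_j$ and $C_q,\dots,C_L$.

Every check occurs in exactly $q-2$ of the tests.

### 6.2 Soundness

**Claim 6.1.** *If $\varphi$ is unsatisfiable, then for every string the probability that $C_1,\dots,C_L$ all pass is at most $1/(2q)$.*

*Proof.* The string defines a table at each vertex. At a tree vertex, $y_v(\alpha)$ is the value $r(0)$ stored at $(v,\alpha)$. At $u\in U$, $y_u(\beta)$ is the stored vector $y$. At $w\in W$, $y_w(\gamma)$ is the common value $\pi_eh$.

Fix $e$, and apply Lemma 4.4(2) to each of the $L+1$ equations. For the masked equation, first fix $\gamma$ and use the columns $c+\Delta_e(\cdot,\beta)$. Apply Lemma 4.4(1) to the tables $y_{v_1},\dots,y_{v_L}$ and $\operatorname{sum}(y_u)$. The exceptional addresses have probability at most $(2L+2)\eta$. Suppose that they are avoided and that all checks pass.

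The table $y_{v_1}$ is constantly $1$, so only the constant polynomial $1$ explains it. Each check $C_j$ with $j<L$ provides polynomials with the same value at $0$ that explain $y_{v_j}$ and $y_{v_{j+1}}$ at the chosen addresses. These explanations are unique. By induction, any polynomial explaining $y_{v_L}$ at $\alpha_L$ has value $1$ at $0$.

Now use the masked equation, and subtract $\Delta_e(0,Y)$, which vanishes at $0$. We find that $\operatorname{sum}(y_u)$ is explained at $\beta$ by a polynomial with value $1$ at $0$.

The edge equation provides $(P,P^\times)$, explaining $\Phi(y_u)$ at $\beta$, and $(P',P'^\times)$, explaining the table of values $c_e(0)$ at $\gamma$. These two polynomials agree at $0$. They agree with their tables at more than $2d$ points, so
$$P^\times_{ab}=P_aP_b\quad(a\ne b),\qquad P'^\times=0.$$
Hence $P(0)$ has at most one non-zero coordinate. Also $\operatorname{sum}(P)$ explains $\operatorname{sum}(y_u)$ at $\beta$, so uniqueness gives $\operatorname{sum}(P(0))=1$. Therefore $P(0)=\mathbf e_a$ for some label $a$. Moreover, $P\in\mathcal L(y_u)$, and $\pi_eP'\in\mathcal L(y_w)$ has value $\mathbf e_{\pi_e(a)}$ at $0$.

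Give each label cover vertex the set of labels whose basis vector is the value at $0$ of a member of its list. These sets have size at most $2/\theta$ and do not depend on $e$. We have shown that $e$ is satisfied by a label from the set of $u$ and a label from the set of $w$. Choosing labels at random from the sets shows that such edges form at most a $(2/\theta)^2\cdot\theta^2/(16q)=1/(4q)$ fraction of $E$. Finally, $(2L+2)\eta+1/(4q)\le1/(2q)$. ∎

The choice of test is independent of the edge and the addresses. So for unsatisfiable $\varphi$ the verifier rejects every string with probability at least
$$\frac{q-2}{2q-5}\Big(1-\frac1{2q}\Big)>\frac12.$$

### 6.3 Hiding

**Claim 6.2.** *If $\varphi$ is satisfiable and $p\le R^{-1-\varepsilon}$, then rate-$p$ samples of a random honest proof and of a random blank proof have statistical distance $o(1)$.*

*Proof.* Given the sampled positions, define a set of addresses for each vertex.

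- For $u\in U$ and $w\in W$, let $I_u$ and $I_w$ be their sampled addresses.
- For a non-leaf tree vertex $v$, let $I_v$ consist of the addresses sampled at its children.
- Call $u\in U$ *exposed* if a position of one of its neighbours is sampled. For a leaf $v$, let $I_v$ be the union of $I_u$ over the exposed vertices $u$ attached to $v$.

We first show that, with probability $1-o(1)$, the root's set is empty and all the sets have size at most $m$. The root's set is non-empty with probability $O(Rp)=o(1)$. A set of one of the first two kinds has more than $m$ elements with probability $O((Rp)^{m+1})=O(R^{-\varepsilon(m+1)})$.

Suppose a leaf has $|I_v|>m$. Then there are $m+1$ sampled positions at vertices attached to $v$, each with a sampled position at a neighbour. Say these neighbouring positions number $i\le m+1$. Degrees are bounded, so there are $O(R^{2i})$ such configurations. Each is sampled with probability $p^{i+m+1}$, and
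$$R^{2i}p^{i+m+1}\le R^{-2\varepsilon(m+1)}.$$
There are $O(R^D)$ vertices and $\varepsilon(m+1)>D$, so a union bound proves the assertion.

Fix sampled positions with these properties. We give a bijection from the polynomials of blank proofs to those of honest proofs that preserves every sampled symbol. Since both distributions are uniform, this proves the claim.

For each vertex $v$, of any kind, let
$$Z_v(Y)=\prod_{\alpha\in I_v}(1-Y/\alpha).$$
It has degree at most $m$, vanishes on $I_v$, and equals $1$ at $0$. At the root it is the constant $1$. Let $Z_u^*=Z_{v(u)}$ if $u$ is exposed, and $Z_u^*=Z_u$ otherwise. In both cases $Z_u^*$ vanishes on $I_u$. With $\xi_u$ denoting the honest vectors, make the following additions:
$$G_v\mathrel{+}=Z_{v^-}(X)Z_v(Y),\qquad H_u\mathrel{+}=Z_{v(u)^-}(X)Z^*_u(Y),$$
$$g_u\mathrel{+}=\xi_uZ_u^*,\qquad h_e\mathrel{+}=\xi_uZ_w\quad\text{for }e=(u,w).$$
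The new polynomials satisfy the honest conditions. For the $h_e$, this holds because $\pi_e\xi_u=\mathbf e_{a_w}$ for every edge at $w$.

A sampled tree symbol $(v,\alpha)$ is unchanged, since $Z_{v^-}(\alpha)=0$. At a sampled position $(u,\beta)$, both $y$ and $c$ are unchanged, since $Z_u^*(\beta)=0$. If $\Delta_e$ is seen, then $u$ is exposed. In that case $G_{v(u)}$ and $H_u$ receive the same addition, so $\Delta_e$ is unchanged.

It remains to treat $G_e$. Let $T(X)$ be the change in $\Phi(g_u(X))$, and let $T'(Y)=(\xi_uZ_w(Y),0)$. These have degree at most $d$ and vanish on $I_u$ and $I_w$, respectively. Also $T(0)=T'(0)=(\xi_u,0)$. Add to $G_e$ the polynomial
$$T(X)Z_w(Y)+Z_u(X)T'(Y)-T(0)Z_u(X)Z_w(Y).$$
It restricts to $T$ on $Y=0$ and to $T'$ on $X=0$, as required. It vanishes on the sampled rows and columns.

Finally, all the additions can be undone, first those to $G_v,H_u,g_u,h_e$ and then those to $G_e$. So the map is a bijection. ∎

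### 6.4 Concluding the proof

Define $f(\varphi,x)=0$ whenever $\varphi$ is unsatisfiable, and $f(\varphi,x)=1$ whenever $x$ is a padded honest proof for $\varphi$. Let $M$ reject outright with probability $1/3$ and otherwise run the verifier.

Then $M$ accepts $1$-inputs with probability $2/3$. For unsatisfiable $\varphi$ it accepts every string with probability below $1/3$, by a constant margin. So it is $(1,0)$-robust. The margin also allows its random choices to be approximated with fair coins.

The reduction outputs a random padded blank proof $x$. For large $k$, the rate $p\le k^{-1/D-\varepsilon}$ is at most $R^{-1-\varepsilon}$. If $\varphi$ is unsatisfiable, $(\varphi,x)$ is a $0$-input, and the sample-based algorithm outputs $0$ with probability at least $2/3$. If $\varphi$ is satisfiable, Claim 6.2 shows that its view is $o(1)$-close to its view of a random $1$-input. It then outputs $1$ with probability at least $2/3-o(1)$. ∎

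## 7 Applications

### 7.1 The trade-off between time and samples

*Proof of Corollary 3.* Let $\varepsilon'>0$ be sufficiently small. For the positive statements, use Theorem 1, and answer the oracle calls with an amplified algorithm for 3SAT. In the three parts take, respectively,
$$k=\Theta(n^{Da}),\qquad k=(\log n)^{1/(\sigma+\varepsilon')},\qquad k=\rho n.$$

For the negative statements, use Theorem 2 with parameter $\varepsilon'$, and amplify the resulting algorithm for 3SAT.

In part 1, take $n=\lceil k^{(1/D+\varepsilon')/a}\rceil$. The supposed simulation solves 3SAT in time $2^{O(k^s)}$ with
$$s=(D\sigma a-\varepsilon)(1/D+\varepsilon')/a<\sigma.$$

In part 2, take $n=2^{\lceil k^{\sigma-\varepsilon'}\rceil}$. The supposed rate is at most $k^{-1/D-\varepsilon'}$, and polynomial time in $n$ is $2^{O(k^{\sigma-\varepsilon'})}$. Both conclusions contradict the definition of $\sigma$.

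In part 3, take $n$ to be a large enough power of $k$. This puts 3SAT in $\mathsf{BPP}$. ∎

### 7.2 Property testing

*Proof of Theorem 4.* We hide proof bits as parities, as in [DFKNS92]. Let $\mathrm{Enc}$ be an explicit code from $k$ bits to $O(k)$ bits with relative distance $8\varepsilon_0$. Apply Theorem 3.2, with proximity $\varepsilon_0/4$, to the language of encodings of satisfiable formulas. Say the verifier makes $q_0$ queries to a proof of length $k^c$. Put $b=\lfloor q/(2q_0)\rfloor$.

A member of $\Pi$ begins with $k^c$ blocks of $b$ bits each. The rest of the string repeats $\mathrm{Enc}(\varphi)$ cyclically, for some satisfiable $\varphi$. The parities of the blocks must form an always-accepted proof for $\mathrm{Enc}(\varphi)$. For large $C$, the blocks occupy $o(n)$ positions.

For part 1, compare $O(1/\varepsilon_0)$ random positions of the repeated part with its first copy. Also run the verifier on that copy, reading one block for each proof bit. This uses at most $q_0b+O(1)\le q$ queries. If the input is $\varepsilon_0$-far from $\Pi$, then either the repeated part is $\varepsilon_0/4$-far from the repetition of its first copy, or that copy is $\varepsilon_0/4$-far from the language. In both cases the tester rejects with probability at least $2/3$.

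For part 2, accept if the samples from the repeated part agree with the encoding of some satisfiable formula. On a $2\varepsilon_0$-far input, each of the at most $2^k$ candidates survives with probability at most $(1-p)^{\varepsilon_0n}$. So $pn=O(k)$ suffices.

For part 3, given $\varphi$, fill the blocks with uniform bits and the rest with copies of $\mathrm{Enc}(\varphi)$. If $\varphi$ is unsatisfiable, this string is $2\varepsilon_0$-far from $\Pi$. If $\varphi$ is satisfiable, compare it with the member of $\Pi$ whose blocks are uniform subject to the parities of a fixed valid proof. The samples are identically distributed unless a whole block is sampled. Since $b\ge q/(4q_0)$, that has probability at most $k^cp^b\le k^{c-C/(4q_0)}=o(1)$ for large $C$. ∎

### 7.3 Two-sided robustness

The following is an efficient form of the familiar smoothing argument for local decoders [KT00].

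**Corollary 7.1.** *If $M$ is $(\rho,\rho)$-robust, then $f$ has a sample-based algorithm with $B^{O(1)}n/(\rho n)^{1/q}$ samples that runs in time $\mathrm{poly}(n,B)$, given only black-box access to $M$.*

*Proof.* Use Section 5.1 with $R=\lfloor(\rho n/(qB))^{1/q}\rfloor$, so that $|K_q|\le\rho n$. After preprocessing, perform only Step 4, for one arbitrary $\kappa$ and with threshold $1/2$. Robustness on both sides shows that $M$ outputs $f(x)$ on $x_\kappa$ with probability at least $2/3$. The estimate of its acceptance probability has error at most $2\varepsilon$ with high probability. ∎

## Appendix A. Deferred proofs

We prove Theorem 2 for $q=4$, where $D=5$ and $L=3$. No test can contain both $C_1$ and $C_3$, so we add a second route from depth $3$ to $U$.

**Construction.** Double $m$, and choose the other parameters as before. Extend the tree to depth $4$, with polynomials and symbols defined by the same rules. Assign each $u$ to a child $v_4$ of $v(u)=v_3$, with at most $R$ vertices assigned to any child.

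Store at $(u,\beta)$ the additional column $c'=G_{v_4}(\cdot,\beta)$, and write $y'=c'(0)$. Append the coordinate $y'-\operatorname{sum}(y)$ to $\Phi$. In the definition of $G_e$, the polynomial corresponding to $y'$ is $G_{v_4}(0,X)$. Like the product coordinates, the new coordinate must be zero in $G_e(0,Y)$ and in $c_e(0)$. This is consistent, because $G_{v_4}(0,0)=\tau=\operatorname{sum}(\xi_u)$.

There are two new checks:
$$C':\ r^3(\alpha_4)=c^4(\alpha_3),\qquad C'':\ r^4(\beta)=c'(\alpha_4).$$
The verifier chooses among four tests.

| Probability | Symbols read | Checks |
|---|---|---|
| $1/5$ | tree symbols $1,2,3,4$ | $C_1$, $C_2$, $C'$ |
| $2/5$ | tree symbols $2,3$; both final symbols | $C_2$, masked equation, edge equation |
| $1/5$ | tree symbols $1,2$; both final symbols | $C_1$, edge equation |
| $1/5$ | tree symbols $1,2,4$; the symbol $(u,\beta)$ | $C_1$, $C''$ |

**Soundness.** Let $\mathcal E$ be the event that $C_1$, $C_2$ and the edge equation pass, and that either the masked equation passes or both $C'$ and $C''$ pass. We claim that $\Pr[\mathcal E]\le1/8$ for unsatisfiable $\varphi$.

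Exclude also the exceptional addresses for $C'$, $C''$ and the tables $y_{v_4}$ and $y'$. This costs a further $4\eta$. If the masked equation passes, the proof of Claim 6.1 applies unchanged.

Otherwise, the chain $C_1,C_2,C',C''$ shows that the table $y'$ is explained at $\beta$ by a polynomial with value $1$ at $0$. The edge equation provides $P$ as before, together with a polynomial $P^+$ for the new coordinate, where $P^+(0)=0$. Then $P^++\operatorname{sum}(P)$ also explains $y'$ at $\beta$. Uniqueness gives $\operatorname{sum}(P(0))=1$, and the rest of the proof of Claim 6.1 applies. Hence $\Pr[\mathcal E]\le12\eta+1/16\le1/8$.

Whenever $\mathcal E$ fails, the table shows that the verifier rejects with probability at least $3/5$. Its overall rejection probability is at least $(3/5)(7/8)>1/2$.

**Hiding.** For $v$ at depth $3$, enlarge $I_v$ to include the addresses sampled at its children. For $v$ at depth $4$, let $I_v$ consist of the addresses sampled at the vertices of $U$ assigned to it. The estimates of Claim 6.2 bound each contribution by $m/2$, so all sets still have size at most $m$ with probability $1-o(1)$.

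Use the same additions as in Claim 6.2, now also at depth $4$. Sampled symbols at depth $4$ are preserved. At a sampled position $(u,\beta)$, the column $c'$ is preserved because $Z_{v_4}(\beta)=0$. So the change $T$ in the enlarged $\Phi$ still vanishes on $I_u$ and satisfies $T(0)=(\xi_u,0)$. The correction to $G_e$ therefore works as before, and Section 6.4 completes the proof. ∎
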